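\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}
\declaretheorem[name=Theorem]{thm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Stability and Minimality of CMC Spheres]{On Stability and Minimality of Constant Mean Curvature Spheres of $M\times\mathbb R$, for $M$ a Rank One Symmetric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of stability of the rotational constant mean curvature (CMC) spheres of $M\times\R$ for every simply connected rank one symmetric space $M$. If $M$ is noncompact, all of them are stable. If $M$ is compact, stability is lost exactly once. For $M=\s^n$ this happens at the sphere of largest area. For the complex, quaternionic and octonionic projective spaces it happens earlier, and non-rotational CMC spheres bifurcate at the threshold. In $\s^n\times\R$, we also prove that a rotational sphere is stable if and only if it solves the isoperimetric problem in its circumscribed cylinder, and that the isoperimetric spheres are nested if and only if $n=2$. Finally, we find the asymptotic behavior, as $n\to\infty$, of the thresholds for stability, isoperimetry and nesting.
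\end{abstract}

\maketitle

\section{Introduction}

A closed hypersurface of constant mean curvature (CMC) is \emph{stable} when the second variation of its area is nonnegative for all deformations which preserve the enclosed volume. It is \emph{isoperimetric} when it has least area among all boundaries enclosing that volume. Barbosa, do Carmo and Eschenburg~\cite{BCE} decided which geodesic spheres of rank one symmetric spaces are stable. In the simply connected space forms all of them are, whereas in the complex and quaternionic projective spaces stability fails beyond a certain radius (see also~\cite{BLP}).

In a product $M\times\R$, the role of the geodesic spheres is played by the rotational CMC spheres $\Sigma_H$, where $H$ is the sum of the principal curvatures. They were introduced by Hsiang and Hsiang~\cite{HH} for $M=\h^n$ and by Pedrosa~\cite{P} for $M=\s^n$. In particular, \cite[Theorem 2]{P} states that an isoperimetric region of $\s^n\times\R$ is congruent either to the region $\Omega_H$ bounded by some $\Sigma_H$ or to a slab $\s^n\times[t_1,t_2]$. Using explicit formulas for the area, Souam~\cite{S} proved that the rotational spheres of $\h^2\times\R$ are stable, and that those of $\s^2\times\R$ are stable exactly for $H\ge H_0\approx0.36$.

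De Lima, Elbert and Nelli~\cite{LEN} treated $\h^n\times\R$ and $\s^n\times\R$ for all $n$. They proved that the spheres of $\h^n\times\R$ are stable and nested. In $\s^n\times\R$, they showed that $\Sigma_H$ is stable if and only if its area $\A(H)$ satisfies $\A'(H)\le0$. They also found constants $H_0<H_1$ such that $\Sigma_H$ is stable for $H\ge H_0$, unstable for $H$ slightly below $H_0$, and isoperimetric for $H\ge H_1$, as well as a third constant above which the spheres are nested. They conjectured that $\A$ has a single critical point. For $n>2$, they left open the uniqueness of the isoperimetric region for all volumes below the transition to slabs.

In this paper, we extend their stability theorem, in sharp form, to every simply connected rank one symmetric space $M$ of dimension $n\ge2$. In $\s^n\times\R$, we then strengthen stability to a global minimizing property and compare the three thresholds.

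Let $d=1$ for $M=\s^n$ or $\h^n$. Let $d=2,4,8$ for the projective and hyperbolic spaces over $\mathbb C$, the quaternions and the octonions, in which case $n=dm$ with $m\ge2$ (and $m=2$ if $d=8$). We normalize the absolute value of the sectional curvature to be $1$ if $d=1$, and to range over $[1,4]$ otherwise. Put $C_M=0$ if $M$ is compact and $C_M=n+d-2$ if it is not. For each $H>C_M$ there is a sphere $\Sigma_H\subset M\times\R$ of mean curvature $H$ which is invariant under the isometries of $M$ fixing a given point $o$. We write $\A(H)$ for its area, $\V(H)$ for the volume of $\Omega_H$, and $2h(H)$ for its height. As in~\cite{LEN}, a family of such spheres, placed with a common lowest point, is \emph{nested} if $\Omega_H\subset\Omega_{H^*}$ whenever $H>H^*$. This amounts to $h$ being decreasing.

\begin{restatable}{thm}{stability}\label{th-stability}
Let $M$ be a simply connected rank one symmetric space.
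\begin{itemize}[parsep=1ex]
\item[\bf A)] If $M$ is noncompact, the spheres $\Sigma_H$ are nested and all of them are stable.
\item[\bf B)] If $M=\s^n$, then $\A$ and $\V$ have exactly one critical point $H_0$, which is a nondegenerate maximum, and $\Sigma_H$ is stable if and only if $H\ge H_0$.
\item[\bf C)] If $M$ is a complex, quaternionic or octonionic projective space, there is $H_0>0$ such that:
\begin{itemize}
\item[\rm i)] $\Sigma_H$ is stable if and only if $H\ge H_0$.
\item[\rm ii)] $\A'<0$ on the closed half-line $[H_0,+\infty)$.
\item[\rm iii)] A branch of embedded CMC spheres, not congruent to any $\Sigma_H$, bifurcates from $\Sigma_{H_0}$.
\end{itemize}
\end{itemize}
\end{restatable}

Part {\bf B} confirms the conjecture of~\cite{LEN}. Part {\bf C} describes a different mechanism. By (ii), the criterion $\A'\le0$ is false over projective spaces: the spheres just below the threshold satisfy it and are unstable. The proof rests on the strict monotonicity in $H$ of an eigenvalue of the Jacobi operator whose eigenfunctions are not rotational.

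The remaining results concern $\s^n\times\R$. A \emph{region} will be a compact domain with $C^1$ boundary. We call it \emph{admissible} if none of its horizontal sections has larger measure than the equatorial section of $\Omega_{H_0}$. The \emph{circumscribed cylinder} of $\Omega_H$ is the product of its equatorial section with $\R$.

\begin{restatable}{thm}{minimality}\label{th-minimality}
In $\s^n\times\R$, the following hold:
\begin{itemize}[parsep=1ex]
\item[\rm i)] If $H\ge H_0$, then $\Omega_H$ has least boundary area among all admissible regions of volume $\V(H)$.
\item[\rm ii)] If $H\le H_0$, then $\Sigma_H$ is a $C^1$ limit of hypersurfaces which enclose the same volume and have smaller area.
\item[\rm iii)] $\Sigma_H$ is stable if and only if $\Omega_H$ has least boundary area among the regions of the same volume contained in its circumscribed cylinder.
\end{itemize}
\end{restatable}

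Thus $\Sigma_H$ is a local minimizer exactly when $H>H_0$, and $\Sigma_{H_0}$ is stable without being one.

The results of~\cite{LEN} are derived from the nesting property. We show next that, for $n\ge3$, this property does not cover the whole isoperimetric range. Let $\kappa\approx0.6627$ be the positive root of $\arsinh(1/\kappa)=\sqrt{1+\kappa^2}$.

\begin{restatable}{thm}{nesting}\label{th-nesting}
In $\s^n\times\R$, the following hold:
\begin{itemize}[parsep=1ex]
\item[\rm i)] The function $h$ has exactly one critical point $H_2$, a nondegenerate maximum. The spheres with $H\ge H_2$ are nested. Of two distinct regions $\Omega_H$ with $H\le H_2$, neither contains a congruent copy of the other.
\item[\rm ii)] There is $H_1>H_0$ such that $\Sigma_H$ is isoperimetric if and only if $H\ge H_1$. Up to isometries, the isoperimetric region is unique for every volume other than $\V(H_1)$, and there are exactly two of that volume.
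\item[\rm iii)] If $n=2$, then $H_1=H_2=\kappa$. If $n\ge3$, then
\[
H_1<\frac{20}{29}\Big(\int_0^{\pi/2}\sin^{n-1}s\,ds\Big)^{-1}<H_2.
\]
\end{itemize}
In particular, the isoperimetric spheres are nested if and only if $n=2$.
\end{restatable}

Our last result gives the size of the thresholds in high dimensions. Put
\[
\varphi_\infty(z):=e^{z^2/2}\int_{-\infty}^ze^{-u^2/2}du,\qquad
\A_\infty(H):=\frac1{\sqrt{2\pi}}\int_{\{H\varphi_\infty<1\}}\frac{e^{-z^2/2}\,dz}{\sqrt{1-H^2\varphi_\infty^2(z)}}\cdot
\]

\begin{restatable}{thm}{asymptotics}\label{th-asymptotics}
The function $\A_\infty$ has a unique maximum point $c_0>0$, and takes the value $1$ at a unique point $c_1>c_0$. As $n\to\infty$, the thresholds of $\s^n\times\R$ satisfy
\[
H_0/\sqrt n\to c_0,\qquad H_1/\sqrt n\to c_1,\qquad H_2/n\to\kappa.
\]
\end{restatable}

The function $\A_\infty$ is the perimeter of the critical sets in the mixed Euclidean--Gaussian problem studied by Fusco, Maggi and Pratelli~\cite{FMP}. We claim novelty only for the limits. We do not solve the isoperimetric problem over projective spaces.

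The paper is organized as follows. In Section~\ref{sec-stability}, we describe the spheres $\Sigma_H$ and reduce their stability to two one-dimensional conditions. Section~\ref{sec-lemmas} contains five technical lemmas, and Section~\ref{sec-proofs} the proofs of Theorems~\ref{th-stability}--\ref{th-asymptotics}.

\section{Stability of Rotational CMC Spheres}\label{sec-stability}

Set $\epsilon=1$ if $M$ is compact and $\epsilon=-1$ otherwise, and let $\sin_\epsilon$, $\cos_\epsilon$ be the circular or hyperbolic functions accordingly. For $0<s<\operatorname{diam}M$, the geodesic sphere of center $o$ and radius $s$ has area $\omega w(s)$, where $\omega$ is the area of the unit sphere $\s^{n-1}$ and $w=\sin_\epsilon^{n-1}\cos_\epsilon^{d-1}$. Define
\[
I(s):=\int_0^sw,\qquad \varphi:=\frac Iw,\qquad c:=\frac{w'}w,\qquad
q:=-c'=\frac{n-1}{\sin_\epsilon^2}+\epsilon\,\frac{d-1}{\cos_\epsilon^2}>0.
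\]
We have $\varphi'=1-c\varphi$ and $\varphi'(0)=1/n$. At a first critical point of $\varphi$ we would have $\varphi''=q\varphi>0$, which is impossible. So $\varphi'>0$, and $\varphi$ increases from $0$ to $1/C_M\in(0,+\infty]$.

A radial graph whose meridian makes the angle $\arcsin\varrho(s)$ with the horizontal has mean curvature $\varrho'+c\varrho$. The lower hemisphere of $\Sigma_H$ is the graph given by $\varrho=H\varphi$ on $[0,s_0]$, where the \emph{radius} $s_0$ satisfies $\varphi(s_0)=R:=1/H$. The upper hemisphere is its reflection (cf.~\cite{LMS,LEN}).

We shall use $x=\varphi(s)$ as a variable. Primes on functions of $s$ denote $d/ds$, and a subscript $x$ denotes $d/dx$. Put
\[
p:=\frac\varphi{\varphi'},\quad a:=\frac1{\varphi'},\quad b:=p^2q,\quad K:=Ip,\quad\sigma:=a+p',\quad D:=x\frac d{dx}=p\frac d{ds}\cdot
\]
From $1/p=1/\varphi-c$, one gets
\begin{equation}\label{eq-basic}
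a=\frac px=1+cp,\quad p'=a-b,\quad DI=wp=aI,\quad DK=\sigma K,\quad K\,dx=\varphi^2w\,ds.
\end{equation}
Write
\[
k=k(x):=\frac1{\sqrt{1-x^2/R^2}},\qquad \M f(R):=\int_0^1\frac{f(Rt)}{\sqrt{1-t^2}}\,dt,
\]
where $f$ is a function of $x$. The arc length $\varsigma$ of the meridian satisfies $d\varsigma=k\,ds$, and its height satisfies $dt=k\varrho\,ds$. Hence
\begin{equation}\label{eq-hVA}
h=\M p,\qquad \V=2\omega\,\M K,\qquad \A=2\omega\int_0^{s_0}kw\,ds,\qquad \A-H\V=2\omega\int_0^{s_0}\frac wk\,ds.
\end{equation}
Differentiating the last equality gives $\A'(H)=H\V'(H)$.

We record some elementary identities. First,
\begin{equation}\label{eq-kernel}
R^2\frac d{dR}\M f=\int_0^Rk\,Df\,dx,\qquad \int_x^R\frac{k(\xi)}{\xi^2}\,d\xi=\frac1{xk(x)}\cdot
\end{equation}
Next, let $u$ be a $C^1$ function with $u(x_1)=0$, and with $u_x=O(x)$ if $x_1=0$. Integrating by parts with the second formula in~\eqref{eq-kernel}, and then differentiating, we get
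\begin{equation}\label{eq-derivative}
\frac d{dR}\int_{x_1}^R\frac{ku}{x^2}\,dx=\frac d{dR}\int_{x_1}^R\frac{u_x}{xk}\,dx=\frac1{R^3}\int_{x_1}^Rkxu_x\,dx.
\end{equation}

Let now $L$ be the Jacobi operator of $\Sigma_H$ and $Q(u,v)=-\int uLv$. We abbreviate $Q(u)=Q(u,u)$. Stability means that $Q(u)\ge0$ whenever $\int u=0$ (cf.~\cite{BCE}).

The geodesic spheres of $M$ carry the canonical variation of the Hopf fibration of $\s^{n-1}$, whose fibres are great spheres $\s^{d-1}$. Their Laplacian is $\sin_\epsilon^{-2}(s)\Delta_0+\epsilon\cos_\epsilon^{-2}(s)\Delta_v$, where $\Delta_0$ is the round Laplacian and $\Delta_v$ is that of the fibres. These two operators commute. On their joint eigenfunctions, $-\Delta_0$ and $-\Delta_v$ take the values $i(i+n-2)$ and $j(j+d-2)$, with $0\le j\le i$ and $i-j$ even (and $j\le1$ if $d=1$). For $d>1$ the pair $(i,j)=(2,0)$ occurs, and corresponds to the first eigenfunctions of the base of the fibration (see~\cite{BB,BLP}). The eigenvalue of the geodesic sphere associated with $(i,j)$ is therefore $q+\chi_{i,j}$, where
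\[
\chi_{i,j}:=\frac{(i-1)(i+n-1)}{\sin_\epsilon^2}+\epsilon\,\frac{(j-1)(j+d-1)}{\cos_\epsilon^2}\cdot
\]
When $\epsilon=1$ and $d>1$, we say that $M$ is \emph{projective}, and we set
\begin{equation}\label{eq-J}
\chi:=\chi_{2,0}=\frac{n+1}{\sin^2s}-\frac{d-1}{\cos^2s},\qquad
J_R(v):=\int_0^R\Big(\frac{(v')^2}k+k\chi v^2\Big)K\,dx.
\end{equation}
In this case, we let $\lambda(R)$ be the infimum of $J_R(v)\big/\int_0^RkKv^2dx$.

\begin{proposition}\label{prop-criterion}
If $M$ is not projective, $\Sigma_H$ is stable if and only if $\V'(H)\le0$. If $M$ is projective, $\Sigma_H$ is stable if and only if $\V'(H)\le0$ and $\lambda(1/H)\ge0$.
\end{proposition}

\begin{proof}
Expanding in an orthonormal basis of joint eigenfunctions $Y$ diagonalizes $Q$. The constraint $\int u=0$ only involves $i=0$, that is, the rotationally invariant functions.

For these we use Koiso's argument~\cite{K}, as in~\cite{S,LEN}. The vertical component $\Theta$ of the unit normal lies in $\ker L$ and changes sign exactly at the equator. So $Q\ge0$ on functions vanishing at the equator, and $Q$ has index one on invariant functions. Let $f$ be the inward normal velocity of the family $\Sigma_H$. Then $Lf=1$, so that $Q(f,u)=-\int u$ and $Q(f)=\V'(H)$. The invariant functions of mean zero thus form the $Q$-orthogonal complement of $f\notin\ker L$. As the index is one, $Q$ is nonnegative on this complement if and only if $Q(f)\le0$.

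Let now $i\ge1$. The Killing fields of $M$ generating transvections at $o$ yield the Jacobi functions $\varrho Y$, with $Y$ linear. Hence $\varrho$, which is positive away from the poles, solves the radial equation for $(i,j)=(1,1)$. Substituting $u=\varrho\,v(\varsigma)Y$ and integrating by parts, we obtain
\[
Q(u)=\int\big(v_\varsigma^2+\chi_{i,j}v^2\big)\varrho^2w\,d\varsigma.
\]
We have $\chi_{1,1}=0$. If $d=1$ or $\epsilon=-1$, all the $\chi_{i,j}$ with $i\ge1$ are nonnegative. If $M$ is projective, then $\chi_{i,j}>\chi$ for $i\ge2$ and $(i,j)\ne(2,0)$. Finally, for $(i,j)=(2,0)$, each hemisphere contributes $H^2J_R(v)$ to the integral, by~\eqref{eq-basic}.
\end{proof}

\section{Five Technical Lemmas}\label{sec-lemmas}

The integrals $\M f$ resemble the time maps of one-dimensional boundary value problems (cf.~\cite{Sch}). We begin with a criterion for them to have a single critical point.

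\begin{lemma}\label{lem-abel}
Let $f\in C^1[0,\infty)\cap C^2(0,\infty)$ be positive on $(0,\infty)$, with limit $0$ at both ends. Suppose that there is $x_*>0$ such that
\begin{equation}\label{eq-hyp}
Df>0\ \text{ on }(0,x_*),\qquad Df(x_*)=0,\qquad D(x^2Df)<0\ \text{ on }(x_*,\infty).
\end{equation}
Then $\M f$ tends to $0$ at both ends and has exactly one critical point in $(0,\infty)$, which is a nondegenerate maximum.
\end{lemma}

\begin{proof}
The limits follow from dominated convergence, so a maximum exists. By~\eqref{eq-kernel}, the function $R^2(\M f)_R$ is positive on $(0,x_*]$. For $R>x_*$, it equals
\[
\int_0^{x_*}k\,Df\,dx+\int_{x_*}^R\frac{ku}{x^2}\,dx,\qquad u:=x^2Df.
\]
The first term has negative derivative in $R$ because $k$ has. So does the second, by~\eqref{eq-derivative}. Hence $R^2(\M f)_R$ has only one zero, and it is simple.
\end{proof}

\begin{lemma}\label{lem-sphere}
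Let $M=\s^n$ and $\theta:=-p'=b-a$. Then $\theta<1$, and both $K$ and $p$ satisfy the hypotheses of Lemma~{\rm\ref{lem-abel}}.
\end{lemma}

\begin{proof}
Since $1/p=1/\varphi-(n-1)\cot s$, the functions $p$ and $K$ tend to $0$ at both ends. Put $\nu:=1/(n-1)$. By~\eqref{eq-basic}, we have $p\cot s=\nu(a-1)$ and $Dp=-\theta p$. This gives the autonomous system
\begin{equation}\label{eq-system}
\begin{gathered}
Da=-a(1+\theta),\qquad Db=-2b\big(\theta+\nu(a-1)\big),\\
D\theta=a(1-\theta)-2\theta^2-\beta,\qquad\text{where }\ \beta:=2\nu b(a-1).
\end{gathered}
\end{equation}
At $x=0$ we have $a=n$ and $\theta=-1$. Where $\theta=1$, one has $D\theta=-2(1-\nu)-2\nu a^2<0$. Therefore $\theta<1$ everywhere.

\smallskip
\emph{The function $K$.} Set $\gamma:=2(1-\nu)/3\in[0,2/3]$ and $\ell:=1+\gamma(a-1)-\theta$. Then $\ell>0$ near $x=0$. At a zero of $\ell$, the system gives
\[
D\ell=(1-\gamma)\big[2(1-\gamma)a^2+\gamma(4a^2-3a+1)\big]>0.
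\]
Hence $\ell>0$ everywhere. For $\sigma=a-\theta$, we compute
\begin{equation}\label{eq-Dsigma}
D\sigma=2\theta^2-2a+\beta,\qquad D\sigma+\sigma^2+\sigma=-3\theta\ell-3(1-\gamma)a(1-a).
\end{equation}
If $\sigma\le0$, then $0<a\le\theta<1+\gamma(a-1)$, which forces $a<1$. So
\[
D(x^2DK)=x^2K(D\sigma+\sigma^2+2\sigma)<0\quad\text{wherever }DK\le0.
\]
As $\sigma>0$ near $x=0$, condition~\eqref{eq-hyp} holds with $x_*$ the first zero of $\sigma$.

\smallskip
\emph{The function $p$.} Here $D(x^2Dp)=-x^2pZ$, where
\[
Z:=D\theta-\theta^2+2\theta=a(1-\theta)+\theta(2-3\theta)-\beta.
\]
From~\eqref{eq-system}, $-D\beta=(1+3\theta)\beta+4\nu^2b(a-1)^2+2\nu b(1+\theta)$. At a zero of $Z$, we substitute $D\theta=\theta^2-2\theta$ and $\beta=a(1-\theta)+\theta(2-3\theta)$, and find
\[
DZ=a\theta(4-3\theta)+\theta(1-\theta)(15\theta-2)+4\nu^2b(a-1)^2+2\nu b(1+\theta).
\]
This is positive if $2/15\le\theta<1$. If $0\le\theta<2/15$, then $\beta>0$, so $a>1$ and $a(4-3\theta)>2\ge(1-\theta)(2-15\theta)$. Thus $DZ>0$ at every zero of $Z$ where $\theta\ge0$.

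Let $x_*$ be the first zero of $\theta$. Then $Z(x_*)=D\theta(x_*)\ge0$. Equality would give $D^2\theta(x_*)=DZ(x_*)>0$, contradicting $\theta<0$ on $(0,x_*)$. So $Z(x_*)>0$. Beyond $x_*$, the function $x^2p\theta$ increases as long as $Z>0$. At a first zero of $Z$ we would then have $\theta>0$ and $DZ\le0$, which is impossible. This proves~\eqref{eq-hyp} for $p$.
\end{proof}

In the next two lemmas, $M$ is projective. Put $\tau=\tan s$ and $y=\tau^2$. Solving $\varphi'=1-c\varphi$, one finds $\varphi=\tau P(y)/n$, where
\[
P=1\ \ (d=2),\qquad P=1+\frac{2y}{n+2}\ \ (d=4),\qquad P=1+\frac y3+\frac{y^2}{15}+\frac{y^3}{165}\ \ (d=8).
\]
So $\varphi$ is a positive combination of powers of $\tau$ with exponents in $[1,7]$. The function $\mu:=\tau\varphi_\tau/\varphi$ is the mean of these exponents, weighted by the corresponding terms, and $\tau\mu_\tau$ is their variance. Thus
\begin{equation}\label{eq-mu}
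p=\frac{\sin s\cos s}\mu,\qquad 1\le\mu\le7,\qquad 0\le\tau\mu_\tau\le(7-\mu)(\mu-1).
\end{equation}
In particular, $p$ decreases to $0$ on $[\pi/4,\pi/2)$. Also,
\[
p'=\frac{\cos2s}\mu-\frac{\tau\mu_\tau}{\mu^2}\ge1-\frac9\mu+\frac7{\mu^2}\ge1-\frac{81}{28}>-2.
\]
Since $D(x^2K)=(2+a+p')x^2K$, it follows that $x^2K$ is increasing.

\begin{lemma}\label{lem-eigenvalue}
If $M$ is projective, then $d\lambda/dR<0$ for all $R>0$.
\end{lemma}

\begin{proof}
Fix $Y$ of type $(2,0)$. The number $\lambda(R)$ is the lowest eigenvalue of $-L$ on the functions $u(\varsigma)Y$. It is simple, so it depends smoothly on $R$. Its eigenfunction $\varrho vY$ is smooth and even with respect to the equator. Hence $v$ is a smooth function of $x\in[0,R]$, which we take positive on $(0,R]$.

Put $\alpha:=K(\varphi')^2$ and $\Gamma:=x^2K(\lambda-\chi)v$. The eigenvalue equation reads
\[
\Big(\frac{\alpha v_x}k\Big)_x=-\frac{k\Gamma}{x^2},\qquad \frac{\alpha v_x}k=0\ \text{ at }x=0\text{ and }x=R.
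\]
As $\chi$ is strictly decreasing, $\Gamma$ changes sign exactly once, from negative to positive, at some $x_*\in(0,R)$. Consequently $v_x>0$ on $(0,R)$. On $(x_*,R)$, the function $\Gamma$ is then a product of positive increasing functions.

Consider
\[
F(x):=x\alpha v_x=xk(x)\int_x^R\frac{k\Gamma}{\xi^2}\,d\xi.
\]
On $(0,x_*]$ we have $F>0\ge\Gamma$. By~\eqref{eq-kernel}, $F(x)$ is an average of $\Gamma$ over $(x,R)$, so $F>\Gamma$ on $(x_*,R)$ as well. Since $(xk)_x=k^3$, we conclude that
\begin{equation}\label{eq-F}
F_x=\frac{k^2}x(F-\Gamma)>0\quad\text{on }(0,R).
\end{equation}

Extend $v$ smoothly beyond $R$. By the variational characterization of $\lambda$, its derivative is a positive multiple of the derivative in $R$ of $\int_0^R(\alpha v_x^2/k-k\Gamma v/x^2)\,dx$, taken with $v$ and $\Gamma$ held fixed. By~\eqref{eq-derivative}, the latter derivative is
\[
\frac1{R^3}\int_0^Rkx\big(Fv_x-(\Gamma v)_x\big)dx
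=\frac1{R^3}\int_0^Rkx\Big(-vF_x+\Big(\frac{xvF_x}{k^2}\Big)_x\Big)dx,
\]
where we used~\eqref{eq-F} to eliminate $\Gamma$. We integrate the last term by parts, noting that $x^2vF_x/k$ vanishes at both ends. The result is $-2R^{-3}\int_0^RkxvF_x\,dx<0$.
\end{proof}

\begin{lemma}\label{lem-comparison}
If $M$ is projective and $\lambda(R)\ge0$, then $d\V/dR>0$ at $R$.
\end{lemma}

\begin{proof}
The function $\chi$ vanishes at $y_c:=(n+1)/(d-1)\ge17/7$. We mark values at this point with the subscript $c$. We shall prove that $v:=\min\{\sqrt2\sin s,1\}$ satisfies
\begin{equation}\label{eq-pointwise}
(v')^2+\chi v^2\le\sigma/p_c^2,
\end{equation}
with strict inequality for $s<\pi/4$. Since $1/k\le k$, formulas~\eqref{eq-hVA} and~\eqref{eq-kernel} then give
\[
0\le J_R(v)<\frac1{p_c^2}\int_0^Rk\sigma K\,dx=\frac{R^2}{2\omega p_c^2}\,\frac{d\V}{dR}\cdot
\]

Put $B:=n+1-(d-1)y$ and $\zeta:=\mu/P$. We have $\chi=B/\sin^2s=2n/\sin^2s-q$ and $a=n\zeta p^2/\sin^2s$. Hence
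\begin{equation}\label{eq-sigma}
\sigma=2a-p^2q=\frac{p^2}{\sin^2s}\big(B+2n(\zeta-1)\big).
\end{equation}
For $d=2$, $\zeta=1$. For $d=4$, $\zeta=(1+3z)/(1+z)^2$ with $z:=2y/(n+2)$. So $\zeta\ge1$ for $z\le1$, while $z_c<2/3$. For $d=8$ and $0<t\le1$, we have
\begin{align*}
165^2P^2(\zeta-t)={}&27225(1-t)+(27225-18150t)y+(9075-6655t)y^2\\
&+(1155-1540t)y^3-t(231y^4+22y^5+y^6).
\end{align*}
The coefficients change sign once, so $\{\zeta\ge t\}$ is an interval starting at $y=0$. Direct evaluation gives $\zeta(10/3)>1$, $\zeta(4)>0.9$ and $\zeta(6)>0.62$. In all cases, $\zeta\ge1$ on $[0,y_c]$.

\smallskip
\emph{Case $y<1$.} Here $B\ge4$, $\cos^2s\ge1/2$ and $\mu\le\mu_c$. By~\eqref{eq-mu} and~\eqref{eq-sigma},
\[
\frac\sigma{p_c^2}\ge\frac{(1+y_c)^2}{y_c}B\cos^2s\ge4.8\,B\cos^2s>2B+2\cos^2s=(v')^2+\chi v^2.
\]

\emph{Case $y\ge1$ and $\zeta\ge1$.} Now $v=1$ and $p$ is decreasing, so $p^2-p_c^2$ has the sign of $\chi$. Hence $\sigma\ge p^2\chi\ge p_c^2\chi$.

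\smallskip
\emph{Case $\zeta<1$.} Then $y>y_c$, $v=1$ and $\chi<0$. By~\eqref{eq-sigma}, $\sigma=(1+\delta)p^2\chi$, where $\delta:=2n(1-\zeta)/|B|$. So we must show that $(1+\delta)p^2\le p_c^2$.

If $d=4$, then $z>1$ and $|B|>(n+2)(3z-2)/2$, whence
\[
\delta\le\frac{4z}{(1+z)^2}\cdot\frac{z-1}{3z-2}\le\frac13\cdot
\]
Moreover, $\mu=(1+3z)/(1+z)>2$ and $\mu_c<9/5$. Also $y>3y_c/2$ and $y_c\ge3$. Since $p^2=y/((1+y)^2\mu^2)$, these inequalities give $p_c^2/p^2>\frac{100}{81}\cdot\frac{121}{96}>\frac43$.

If $d=8$, then $p_c^2>0.03$ and $\delta=32(1-\zeta)/(7y-17)$. Evaluating $p^2$ and $7y-17$ at the left endpoint of each interval, we obtain the following bounds:
\[
\begin{array}{ccccc}
\toprule
y&\zeta>&\delta\le&p^2<&(1+\delta)p^2<\\
\midrule
{[10/3,4]}&0.9&0.51&0.0183&0.028\\
{[4,6]}&0.62&1.11&0.0135&0.029\\
{[6,\infty)}&0&1.28&0.0070&0.016\\
\bottomrule
\end{array}
\]
This finishes the proof of~\eqref{eq-pointwise}.
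\end{proof}

The last lemma adapts to $\s^n\times\R$ a classical device of Bonnesen and Schmidt, which bounds the area in terms of the volume and the largest section (cf.~\cite{Bo,BZ}).

\begin{lemma}\label{lem-section}
Let $\Omega\subset\s^n\times\R$ be a region, and suppose that the essential supremum of the measures of its horizontal sections is $\omega I(r_1)$, with $0<r_1<\pi$. Then, for $H=1/\varphi(r_1)$,
\[
{\rm Area}(\partial\Omega)\ge\A(H)+H\big({\rm Vol}(\Omega)-\V(H)\big).
\]
\end{lemma}

\begin{proof}
Let $m(t)$ be the measure of the section at height $t$, and let $\Theta$ be the vertical component of the outer normal. For test functions $\psi$, the divergence theorem gives $\int\psi'm\,dt=\int_{\partial\Omega}\psi(t)\Theta$. So $m$ has bounded variation, and $|dm|$ is at most the push-forward of $|\Theta|\,d{\rm Area}$ by the height function. Take $m$ right continuous and write $m=\omega I(r(t))$.

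Put $\eta:=H\varphi(r(t))\in[0,1]$ where $m$ is continuous, and $\eta:=0$ at its jumps. Let $\xi:=\sqrt{1-\eta^2}$. Then $1\ge\eta\sqrt{1-\Theta^2}+\xi|\Theta|$ on $\partial\Omega$. By the coarea formula and the isoperimetric inequality of $\s^n$,
\[
\int_{\partial\Omega}\eta\sqrt{1-\Theta^2}\ge\int\eta\,\omega w(r(t))\,dt=H\,{\rm Vol}(\Omega).
\]
Define $\Xi$ by $\Xi(\omega I(r))=\omega\int_0^rw\sqrt{1-H^2\varphi^2}\,ds$ for $r\le r_1$. It is $C^1$ and $1$-Lipschitz, and $\Xi'(m(t))=\xi(t)$ where $m$ is continuous. By the chain rule and~\eqref{eq-hVA},
\[
\int_{\partial\Omega}\xi|\Theta|\ge\int\xi\,|dm|\ge{\rm Var}(\Xi\circ m)\ge2\,\Xi(\omega I(r_1))=\A(H)-H\V(H).
\]
Adding the two estimates proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{th-stability}--\ref{th-asymptotics}}\label{sec-proofs}

\stability*

\begin{proof}
{\bf A)} We claim that $p'>0$. Since $p'(0)=1$, suppose that $p'=1+cp-p^2q$ has a first zero. At that point, $pq>c$ and $p''=-pq-p^2q'$. The formula for $q$ shows that $-q'\ge2q\coth s$. Moreover, $c\coth s\ge(n-1)\coth^2s>q$. Therefore $p''>p(2c\coth s-q)>0$, a contradiction.

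So $p$ and $K=Ip$ are increasing. By~\eqref{eq-hVA}, $h$ and $\V$ increase with $R$. Thus the spheres are nested, and they are stable by Proposition~\ref{prop-criterion}.

\smallskip
{\bf B)} By Lemmas~\ref{lem-abel} and~\ref{lem-sphere}, $\V$ has a single critical point $H_0$, a nondegenerate maximum. Since $\A'=H\V'$, the same is true of $\A$. Proposition~\ref{prop-criterion} gives the last assertion.

\smallskip
{\bf C)} For small $R$ we have $\chi>0$ on $(0,R]$, so $\lambda(R)>0$. On the other hand, $K$ is bounded and tends to $0$ as $x\to\infty$. So $\V\to0$ as $R\to\infty$, and $d\V/dR<0$ somewhere. At such a point, $\lambda<0$ by Lemma~\ref{lem-comparison}. By Lemma~\ref{lem-eigenvalue}, $\lambda$ has exactly one zero $1/H_0$, and $\lambda(1/H)\ge0$ if and only if $H\ge H_0$. For these $H$, Lemma~\ref{lem-comparison} gives $\V'(H)<0$. This proves (ii), and (i) follows from Proposition~\ref{prop-criterion}.

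To prove (iii), center all the spheres at $(o,0)$. Let $G$ be the group generated by the reflection $t\mapsto-t$ and by the isometries of $M$ which fix $o$ and preserve a chosen Hopf fibre in $T_oM$. It contains the geodesic symmetry at $o$.

We determine the $G$-invariant part of $\ker L$ at $H=H_0$. The only rotational Jacobi functions are the multiples of $\Theta$, since the radial equation has a one-dimensional space of solutions regular at a pole. They are odd in $t$. The components with $i=1$ are odd under the geodesic symmetry. On the components with $i\ge2$ and $(i,j)\ne(2,0)$, the form $Q$ is positive, because $\chi_{i,j}>\chi$. Finally, the isotropy group of $o$ acts two-point homogeneously on the base of the fibration. So, up to a factor, there is exactly one $G$-invariant $Y$ of type $(2,0)$.

The invariant kernel is therefore one-dimensional, and its eigenvalue crosses $0$ transversally by Lemma~\ref{lem-eigenvalue}. We apply the theorem of Crandall and Rabinowitz~\cite{CR} on bifurcation from a simple eigenvalue to $G$-invariant $C^{2,\alpha}$ normal graphs over $\Sigma_H$. It yields a branch of nonzero graphs of mean curvature $H$ issuing from $\Sigma_{H_0}$. Near $\Sigma_{H_0}$, these graphs are embedded spheres. If one of them were congruent to a rotational sphere, its center would be a fixed point of $G$ close to $(o,0)$, hence equal to it. The graph would then be $\Sigma_H$ itself, which it is not.
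\end{proof}

From now on, $M=\s^n$.

\minimality*

\begin{proof}
Fix $H$ and set $\Psi(\widetilde H):=\A(\widetilde H)+\widetilde H\big(\V(H)-\V(\widetilde H)\big)$. Then
\[
\Psi(H)=\A(H),\qquad\Psi'(\widetilde H)=\V(H)-\V(\widetilde H).
\]

Let $H\ge H_0$. As $\V$ decreases on $[H_0,\infty)$, the minimum of $\Psi$ on this half-line is attained at $H$. By Lemma~\ref{lem-section}, an admissible region of volume $\V(H)$ has boundary area at least $\Psi(\widetilde H)$ for some $\widetilde H\ge H_0$. This proves (i).

Let $\widetilde H<H\le H_0$, so that $\V(\widetilde H)<\V(H)$. Cut $\Omega_{\widetilde H}$ along its equatorial section and insert a solid vertical cylinder of volume $\V(H)-\V(\widetilde H)$. For this cylinder, the ratio of lateral area to volume is $w/I=\widetilde H$. So the resulting region has volume $\V(H)$ and boundary area $\Psi(\widetilde H)$. This is less than $\Psi(H)$, because $\Psi'>0$ on $(\widetilde H,H)$. Letting $\widetilde H\to H$ proves (ii).

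If $H\ge H_0$, all regions in the circumscribed cylinder of $\Omega_H$ are admissible, and (i) applies. If $H<H_0$, there is $H^+>H_0$ with $\V(H^+)=\V(H)$. The region $\Omega_{H^+}$ lies in the circumscribed cylinder of $\Omega_H$. Since $\Psi'<0$ on $(H,H^+)$, we have $\A(H^+)=\Psi(H^+)<\A(H)$. This proves (iii).
\end{proof}

\nesting*

\begin{proof}
The first assertion of (i) follows from~\eqref{eq-hVA} and Lemmas~\ref{lem-abel} and~\ref{lem-sphere}. Hence $h$ decreases on $[H_2,\infty)$. On $(0,H_2]$, the height increases with $H$ while the radius decreases, which rules out inclusions in either direction.

To prove (ii), let $\omega_n=\omega I(\pi)$ be the volume of $\s^n$. We write $k=1/k+kx^2/R^2$ in $\A=2\omega\int_0^RkI_x\,dx$, integrate the first term by parts, and use $\int_0^Rkx\,dx=R^2$. This gives
\begin{equation}\label{eq-g}
\A-2\omega_n=\frac{2\omega}{R^2}\int_0^Rkxg\,dx,\qquad g:=wp+I-I(\pi),\qquad Dg=wp\,\sigma.
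\end{equation}
The function $g$ is bounded, equals $-I(\pi)$ at $0$, and tends to $0$ at infinity. So, as $R$ goes from $0$ to $\infty$, the area increases from $0$ to its maximum and then decreases to $2\omega_n$. Thus $\A-2\omega_n$ has a single zero $H_1>H_0$, and it is negative exactly for $H>H_1$.

Isoperimetric regions exist for all volumes and are spherical regions or slabs~\cite{P}. Every slab has boundary area $2\omega_n$, so no $\Omega_H$ with $H<H_1$ is isoperimetric. Also, $\V$ maps $[H_1,\infty)$ bijectively onto $(0,\V(H_1)]$. Therefore the solution is a single $\Omega_H$ for volumes below $\V(H_1)$, and the slab for volumes above it. At $\V(H_1)$ both are solutions.

We turn to (iii). For $n=2$, we have $p=2x/(1+x^2)$ and $g=-\cos s\,(1+\cos s)=-p_x$. By~\eqref{eq-kernel} and~\eqref{eq-g}, $\A-2\omega_2=-2\omega\,dh/dR$, so $H_1=H_2$. Moreover, $h=2\arsinh(R)/\sqrt{1+R^2}$, whose maximum is at $R=1/\kappa$.

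Let $n\ge3$. Put $x_0:=\varphi(\pi/2)=I(\pi/2)$ and fix $R:=\frac{29}{20}x_0$. At $x_0$ we have
\[
a=1,\quad p=x_0,\quad g=0,\quad b=b_0:=(n-1)x_0^2,\quad\theta=\theta_0:=b_0-1,\quad\sigma=\sigma_0:=2-b_0.
\]
Passing from $n$ to $n+2$ multiplies $b_0$ by $n^2/(n^2-1)$, and $b_0\to\pi/2$. As $b_0=\pi^2/8$ for $n=3$ and $b_0=4/3$ for $n=4$, we get $\pi^2/8\le b_0<\pi/2$. So $\theta_0>0$ and $0<\sigma_0<0.767$. By Lemma~\ref{lem-sphere}, $\sigma>0$ on $(0,x_0]$ and $0<\theta<1$ on $[x_0,\infty)$. In addition, $x^2a$ is increasing by~\eqref{eq-system}, and $a\le1$ on $[x_0,\infty)$.

\smallskip
\emph{Step 1: $H_1<1/R$.} On $(0,x_0]$ the function $g$ is increasing, hence nonpositive. There $D\log I=a\le x_0^2/x^2=:u$, so $I\ge x_0e^{(1-u)/2}\ge x_0e^{-1/2}(4-u)/2$. Using $k\ge1$ and $g=xI_x+I-2x_0$, we obtain
\[
-\int_0^{x_0}kxg\,dx\ge-\int_0^{x_0}xg\,dx=\int_0^{x_0}xI\,dx\ge\frac{x_0^3}{4\sqrt e}\int_1^4\frac{4-u}{u^2}\,du>0.24\,x_0^3.
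\]
On $[x_0,\infty)$, formula~\eqref{eq-Dsigma} gives $D\sigma\le2\theta-2a=-2\sigma$, and we have $wp\le x_0$. So $Dg\le\sigma_0x_0^3/x^2$, and
\begin{equation}\label{eq-gbound}
g\le\frac{\sigma_0x_0}2\Big(1-\frac{x_0^2}{x^2}\Big)\quad\text{for }x\ge x_0.
\end{equation}
Consequently,
\[
\int_{x_0}^Rkxg\,dx\le\frac{\sigma_0x_0^3}2\Big(\frac{29\cdot21}{400}-\log\frac52\Big)<0.233\,x_0^3.
\]
By~\eqref{eq-g}, $\A(1/R)<2\omega_n$, that is, $H_1<1/R$.

\smallskip
\emph{Step 2: $H_2>1/R$.} By~\eqref{eq-kernel}, we must show that $\int_0^Rkp\theta\,dx>0$. Substituting $\sin u=r\sin s$ in $I(s)=\int_0^s\sin^{n-1}u\,du$ gives
\begin{equation}\label{eq-phi}
\varphi(s)=\int_0^1\frac{r^{n-1}\sin s}{\sqrt{1-r^2\sin^2s}}\,dr,\qquad0\le s\le\pi/2.
\end{equation}
Hence $U:=(n-1)\int_0^{\pi/2}\varphi\,ds=\int_0^1\artanh(u^{1/(n-1)})\,du$ increases with $n$. It equals $1$ for $n=3$ and $\frac12+\log2$ for $n=4$. An integration by parts shows that
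\[
\int_0^{x_0}p\theta\,dx=-\int_0^{x_0}xp_x\,dx=\frac{U-b_0}{n-1}\cdot
\]
On $(0,x_0)$, the function $\theta$ changes sign once, from negative to positive, and $k$ increases up to $k(x_0)=29/21$. Therefore
\[
\int_0^{x_0}kp\theta\,dx\ge\frac{29}{21}\cdot\frac{\min\{U-b_0,0\}}{n-1}\cdot
\]
As $\theta>0$ on $[x_0,R]$, we may assume that $U<b_0$.

Let $n\ge4$. By Lemma~\ref{lem-sphere}, $x^2p\theta$ increases on $[x_0,R]$. So~\eqref{eq-kernel} gives $\int_{x_0}^Rkp\theta\,dx\ge\frac{21}{29}\theta_0x_0^2$. Since $(21/29)^2>1/2$,
\[
\frac{21}{29}(n-1)\int_0^Rkp\theta\,dx\ge U-\frac{b_0(3-b_0)}2\ge\frac12+\log2-\frac98>0.
\]

Let $n=3$. On $[x_0,R]$ we have $0.47<x_0^2/x^2\le a\le1$ and $p=ax\ge20x_0/29$. At a point where $p\theta\le x_0\theta_0$, it follows that $\theta<0.34$. Then, by~\eqref{eq-system} and $b\ge a$,
\[
\frac{D(p\theta)}p=D\theta-\theta^2\ge a(2-\theta-a)-3\theta^2>0.55-0.35>0.
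\]
So $p\theta\ge x_0\theta_0$ throughout $[x_0,R]$. Also, $\int_{x_0}^Rk\,dx=R\arctan(21/20)>\pi R/4$, and $(U-b_0)/2=-8\theta_0x_0^2/\pi^2$. Hence
\[
\int_0^Rkp\theta\,dx>29\,\theta_0x_0^2\Big(\frac\pi{80}-\frac8{21\pi^2}\Big)>0,
\]
because $21\pi^3>640$. This completes the proof.
\end{proof}

\asymptotics*

\begin{proof}
Apply the definitions of Section~\ref{sec-stability} to the weight $w=e^{-z^2/2}$ on $\R$, with $I(z)=\int_{-\infty}^zw$. Then $\varphi=\varphi_\infty$, $c=-z$ and $q=1$, and the system~\eqref{eq-system} holds with $\nu=0$. From $\varphi_\infty(z)=\int_0^\infty e^{zu-u^2/2}du$ we get $\varphi_\infty^{(j)}(z)\sim j!/|z|^{j+1}$ as $z\to-\infty$. So, as $x\to0$, we have $a\to\infty$ and $\theta\to1$, while $K$ and $K_x$ tend to $0$. In particular, $\ell$ and $\sigma$ are positive near $x=0$. Also, $p\le1/z$ for $z>0$.

The part of the proof of Lemma~\ref{lem-sphere} concerning $K$ therefore applies without change, and so does~\eqref{eq-g}, with $I(\pi)$ replaced by $\sqrt{2\pi}$. We conclude that $\A_\infty$ strictly increases from $1$ to its maximum on some interval $(0,c_0]$, and then strictly decreases to $0$. This defines $c_0<c_1$.

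Now put $s=\pi/2+z/\sqrt{n-1}$. Then $\sin^{n-1}s\le e^{-z^2/2}$, and $\sin^{n-1}s\to e^{-z^2/2}$ locally uniformly. Hence $\sqrt{n-1}\,I$ and $\sqrt{n-1}\,\varphi$ converge locally uniformly in $z$ to their Gaussian counterparts. By~\eqref{eq-basic}, so does $\sqrt{n-1}\,p$. It follows that $g(\xi/\sqrt{n-1})/I(\pi)$ converges to its Gaussian counterpart for each $\xi>0$. By Step 1 above and~\eqref{eq-gbound}, $|g|\le I(\pi)$. Dominated convergence in~\eqref{eq-g} then gives
\[
\frac{\A(\sqrt{n-1}\,H)}{2\omega_n}\to\A_\infty(H)\quad\text{for all }H>0.
\]
All these functions strictly increase and then strictly decrease. Therefore their maximum points converge, as do the points where they equal $1$. This proves the first two limits.

Finally, \eqref{eq-phi} shows that $n\varphi\to\tan s$ in $C^1_{\rm loc}[0,\pi/2)$. So $p(\xi/n)\to\xi/(1+\xi^2)$ locally uniformly in $\xi\ge0$, and
\[
h(nH)\to\frac{\arsinh(1/H)}{\sqrt{1+H^{-2}}}\cdot
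\]
The limit function has its only critical point, a maximum, at $H=\kappa$. By Theorem~\ref{th-nesting}-(i), the same argument gives $H_2/n\to\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} J. L. Barbosa, M. do Carmo, J. Eschenburg: Stability of hypersurfaces of constant mean curvature in Riemannian manifolds. Math. Z. 197 (1988), 123--138.

\bibitem{BB} L. B\'erard-Bergery, J.-P. Bourguignon: Laplacians and Riemannian submersions with totally geodesic fibres. Illinois J. Math. 26 (1982), 181--200.

\bibitem{BLP} R. G. Bettiol, E. A. Lauret, P. Piccione: Full Laplace spectrum of distance spheres in symmetric spaces of rank one. Bull. Lond. Math. Soc. 54 (2022), 1683--1704.

\bibitem{Bo} T. Bonnesen: Quelques probl\`emes isop\'erim\'etriques. Acta Math. 48 (1926), 123--178.

\bibitem{BZ} Yu. D. Burago, V. A. Zalgaller: Geometric Inequalities. Springer (1988).

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz: Bifurcation from simple eigenvalues. J. Funct. Anal. 8 (1971), 321--340.

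\bibitem{LEN} R. F. de Lima, M. F. Elbert, B. Nelli: On stability and isoperimetry of constant mean curvature spheres of $\h^n\times\R$ and $\s^n\times\R$. arXiv:2301.11038.

\bibitem{LMS} R. F. de Lima, F. Manfio, J. P. dos Santos: Hypersurfaces of constant higher-order mean curvature in $M\times\R$. Ann. Mat. Pura Appl. 201 (2022).

\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli: On the isoperimetric problem with respect to a mixed Euclidean--Gaussian density. J. Funct. Anal. 260 (2011), 3678--3717.

\bibitem{HH} W.-T. Hsiang, W.-Y. Hsiang: On the uniqueness of isoperimetric solutions and imbedded soap bubbles in non-compact symmetric spaces, I. Invent. Math. 98 (1989), 39--58.

\bibitem{K} M. Koiso: Deformation and stability of surfaces with constant mean curvature. Tohoku Math. J. 54 (2002), 145--159.

\bibitem{P} R. H. L. Pedrosa: The isoperimetric problem in spherical cylinders. Ann. Global Anal. Geom. 26 (2004), 333--354.

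\bibitem{Sch} R. Schaaf: Global Solution Branches of Two Point Boundary Value Problems. Lecture Notes in Math. 1458, Springer (1990).

\bibitem{S} R. Souam: On stable constant mean curvature surfaces in $\s^2\times\R$ and $\h^2\times\R$. Trans. Amer. Math. Soc. 362 (2010), 2845--2857.

\end{thebibliography}

\end{document}
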